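\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{A short proof of A\"id\'ekon's formula for the speed of the biased random walk on a Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} We prove A\"id\'ekon's speed formula in its whole range, leaves allowed, without using the environment seen from the particle. Exchanging independent trees gives an exact identity for the walk discounted in time. The formula is the limit of this identity as the discount is removed.
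\end{quote}

\section{Introduction}

Consider a Galton--Watson tree $\T$ whose offspring variable $\nu$ takes values in $\{0,1,2,\ldots\}$ and has mean $m\in(1,\infty)$. Write $\mathcal S$ for the event that $\T$ is infinite, and set
$$
q:=1-\p(\mathcal S),\qquad \lambda_c:=\sum_{k\ge1}k\,q^{k-1}\,\p(\nu=k).
$$
A vertex $x$ has generation $|x|$ and $\nu(x)$ children. The root $e$ is given an extra parent $e_*$, with $|e_*|=-1$.

Fix $\lambda>0$. From a vertex $x\neq e_*$, the $\lambda$-biased random walk $(X_n)_{n\ge0}$ jumps to the parent of $x$ with probability $\lambda/(\lambda+\nu(x))$, and to each child with probability $1/(\lambda+\nu(x))$. From $e_*$ it jumps to $e$. We use $\P,\E$ for the walk started at $e$ on a given tree, and $\p,\e$ for the randomness of the trees. Let $\tau$ be the hitting time of $e_*$. The conductance of a tree $T$ is the escape probability
$$
\beta(T):=\P(\tau=\infty),
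$$
which vanishes when $T$ is finite.

We quote two classical results, valid for $0<\lambda<m$.
\begin{itemize}
\item[(F1)] (Lyons \cite{Lyons}.) Almost surely on $\mathcal S$, the walk is transient, that is, $\beta(\T)>0$.
\item[(F2)] (Lyons, Pemantle and Peres \cite{LPP96}.) There is a constant $\ell_\lambda$, called the speed, such that $\P(|X_n|/n\to\ell_\lambda)=1$ almost surely on $\mathcal S$.
\end{itemize}
They are also the starting point of A\"id\'ekon \cite{Aid}, who found the value of $\ell_\lambda$. Take independent copies $\beta_0,\beta_1,\ldots$ of $\beta(\T)$, independent of $\nu$.

\begin{theorem}[A\"id\'ekon]\label{t:speed}
If $m\in(1,\infty)$ and $\lambda\in(\lambda_c,m)$, then
\begin{equation}\label{eq:speed}
\ell_\lambda=\e\left[\frac{(\nu-\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\right]\Bigg/\e\left[\frac{(\nu+\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\right].
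\end{equation}
Here both fractions are read as $0$ when $\beta_0=0$. They are integrable, and the second has positive mean.
\end{theorem}

The case $\lambda=1$ goes back to Lyons, Pemantle and Peres \cite{LPP95}. In \cite{Aid}, the theorem is deduced from the limit law of the environment seen from the particle. That law is obtained through backward trees, time reversal at fresh epochs, a change of measure for walks on double trees, and the renewal theorem. For trees without leaves, Lin \cite{Lin} later checked its stationarity by a direct computation. Invariant measures also give the speed for random conductances \cite{GMPV} and for Dirichlet environments \cite{QX}. Recent work on the monotonicity of the speed, such as \cite{MK}, takes (\ref{eq:speed}) as an input, and we know of no earlier proof that avoids the invariant measure.

The proof below uses the Markov property at the root, two exchanges of independent trees, and dominated convergence. We discount time geometrically and observe that the duration and the displacement of the walk before $\tau$ solve the same linear recursion, with source terms proportional to $\nu+\lambda$ and $\nu-\lambda$. We then form the determinant of these two quantities on two independent trees. With a suitable weight, everything in its expectation cancels by symmetry except the source terms, and these give (\ref{eq:speed}). The limit law of the environment is neither used nor reproved.

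Several ingredients have precedents. Ben Arous, Hu, Olla and Zeitouni \cite[Section 3]{BHOZ} study the speed through a linear recursion of the same type, for the walk stopped at a high level. They iterate it and use a spine decomposition and renewal theory to reach a different formula for $\lambda$ near $m$. Our weight is a discounted version of a factor in the proof of \cite[Lemma 4.4]{Aid}. Without discount, its symmetry and the exchangeability of subtrees underlie the stationarity computations of Lin \cite{Lin} and Rousselin \cite{Rou}, which are the closest to ours. Lemma \ref{l:beta}(ii) is the case $\lambda<1$ of \cite[Lemma 4.2]{Aid}, and we give it a short pathwise proof based on the same algebraic identity. The new step is Proposition \ref{p:identity}.

Section \ref{s:prel} contains the recursion and the bounds on the conductance. The exact identity is proved in Section \ref{s:identity}, and its limit is taken in Section \ref{s:speed}.

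\section{Preliminaries}\label{s:prel}

\subsection{Discounted duration and displacement}

Let $\eps>0$ and $s:=1/(1+\eps)$. For a locally finite rooted tree $T$, finite or infinite, define
\begin{align*}
b(T)&:=(1-s)\,\E\Big[\sum_{0\le n<\tau}s^n\Big]=1-\E[s^\tau],\\
h(T)&:=(1-s)\,\E\Big[\sum_{0\le n<\tau}s^n\big(|X_{n+1}|-|X_n|\big)\Big],
\end{align*}
where $s^\infty:=0$. The dependence on $\eps$ is left implicit. From the definitions,
\begin{equation}\label{eq:basic}
|h|\le b\le1,\qquad b\ge\beta,\qquad \lim_{\eps\to0}b=\beta.
\end{equation}

\begin{lemma}\label{l:limit}
If $0<\lambda<m$, then almost surely $h(\T)\to\ell_\lambda\,\beta(\T)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $a_n:=\E[|X_{n\wedge\tau}|]$. On a finite tree, $\tau<\infty$ almost surely. Together with (F2), this shows that $|X_{n\wedge\tau}|/n\to\ell_\lambda\mathbf 1_{\{\tau=\infty\}}$ almost surely. By bounded convergence, $a_n/n\to\ell_\lambda\beta(\T)$ for almost every tree. Summation by parts gives
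$$
h(\T)=(1-s)\sum_{n\ge0}s^n(a_{n+1}-a_n)=\sum_{n\ge1}(1-s)^2ns^{n-1}\,\frac{a_n}{n}.
$$
The weights $(1-s)^2ns^{n-1}$ sum to $1$, and each tends to $0$ as $s\to1$. So $h(\T)$ has the same limit as $a_n/n$.
\end{proof}

\begin{lemma}\label{l:rec}
Let the root of $T$ have $k\ge0$ children, with subtrees $T_1,\ldots,T_k$. Write $b,h$ for $b(T),h(T)$, and $b_i,h_i$ for $b(T_i),h(T_i)$. With $Z:=\lambda+\eps(k+\lambda)+\sum_{i=1}^kb_i$, we have
\begin{equation}\label{eq:rec}
Zh=\eps(k-\lambda)+\sum_{i=1}^kh_i,\qquad Zb=\eps(k+\lambda)+\sum_{i=1}^kb_i.
\end{equation}
\end{lemma}

\begin{proof}
The first increment of $|X_n|$ has mean $(k-\lambda)/(k+\lambda)$. If the first step goes to $e_*$, the sum defining $h$ has no other term. If it goes to the $i$-th child, the steps that follow, up to the return to $e$, contribute $sh_i$. The walk then starts afresh, with mean discount $s(1-b_i)$. By the strong Markov property,
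$$
h=(1-s)\frac{k-\lambda}{k+\lambda}+\frac{s}{k+\lambda}\sum_{i=1}^k\big(h_i+(1-b_i)h\big).
$$
Multiplying by $(k+\lambda)/s=(1+\eps)(k+\lambda)$ and collecting the terms in $h$ gives the first equation. The second is the same computation with every increment replaced by $1$.
\end{proof}

Letting $\eps\to0$ in the second equation gives the usual recursion
\begin{equation}\label{eq:beta}
\beta(T)=g\Big(\sum_{i=1}^k\beta(T_i)\Big),\qquad g(t):=\frac{t}{\lambda+t}.
\end{equation}

\subsection{The conductance when $\lambda<1$}

This subsection is not needed for $\lambda\ge1$.

\begin{lemma}\label{l:beta}
Let $0<\lambda<1$.
\begin{itemize}
\item[\rm(i)] Every infinite tree $T$ satisfies $\beta(T)\ge1-\lambda$.
\item[\rm(ii)] If $\lambda>\lambda_c$, then $\lambda-1+\beta(\T)>0$ almost surely on $\mathcal S$, and
$$
\e\left[\frac1{\lambda-1+\beta(\T)}\,\Big|\,\mathcal S\right]<\infty.
$$
\end{itemize}
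\end{lemma}

\begin{proof}
(i) Fix an infinite ray from $e_*$. The successive moves of the walk along this ray, of which there may be finitely many, go towards $e_*$ with probability $\lambda/(1+\lambda)$. The gambler's ruin formula gives $\P(\tau<\infty)\le\lambda$.

(ii) Let $N_k$ count the vertices of generation $k$ whose subtree is infinite. On $\mathcal S$, this sequence is nondecreasing and starts from $1$. Decomposing at the root gives $\p(N_{k+1}=1)=\lambda_c\,\p(N_k=1)$. Hence $K:=\min\{k:N_k\ge2\}$ satisfies $\p(K>k\,|\,\mathcal S)=\lambda_c^k$, and so $\e[\lambda^{-K}\,|\,\mathcal S]<\infty$.

On $\mathcal S$, let $\sigma$ be the sum of the conductances of the subtrees rooted in generation $K$. By (i), $\sigma\ge2(1-\lambda)$. Finite subtrees have conductance $0$, so (\ref{eq:beta}) shows that $\beta:=\beta(\T)$ is the $K$-th iterate of $g$ at $\sigma$. The function $\psi(t):=1-(1-\lambda)/t$ satisfies $\psi(g(t))=\lambda\psi(t)$ for $t>0$, and $\psi(\sigma)\ge1/2$. Therefore
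$$
\lambda-1+\beta=\beta\,\psi(\beta)=\beta\,\lambda^K\psi(\sigma)\ge\frac{1-\lambda}{2}\,\lambda^K,
$$
which proves both claims.
\end{proof}

\section{An identity for the discounted walk}\label{s:identity}

Let $\T_0,\T_1,\ldots$ be independent Galton--Watson trees, independent of $\nu$. We build $\T$ by giving its root $\nu$ children, with subtrees $\T_1,\ldots,\T_\nu$. Write $b,h$ for $b(\T),h(\T)$, and $b_i,h_i,\beta_i$ for $b(\T_i),h(\T_i),\beta(\T_i)$. This construction has two symmetries:
\begin{itemize}
\item[(a)] the trees $\T$ and $\T_0$ are i.i.d.;
\item[(b)] given $\nu$, the trees $\T_0,\ldots,\T_\nu$ are i.i.d.
\end{itemize}
The event
$$
A:=\{\T\text{ or }\T_0\text{ is infinite}\}=\{\text{at least one of }\T_0,\ldots,\T_\nu\text{ is infinite}\}
$$
is symmetric in both senses. Set
$$
D:=\lambda-1+\sum_{i=0}^\nu\beta_i,\qquad D_\eps:=\lambda-1+\eps(\nu+\lambda)+\sum_{i=0}^\nu b_i.
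$$
On $A$ we have $D\ge0$: this is clear for $\lambda\ge1$, and follows from Lemma \ref{l:beta}(i) for $\lambda<1$. Since $b_i\ge\beta_i$,
\begin{equation}\label{eq:D}
D_\eps\ge D+\eps(\nu+\lambda)\ge\eps(\nu+\lambda)>0\qquad\text{on }A.
\end{equation}

\begin{proposition}\label{p:identity}
For all $\lambda>0$ and $\eps>0$,
\begin{equation}\label{eq:identity}
\e\left[\frac{(\nu+\lambda)\,h_0}{D_\eps}\,;\,A\right]=\e\left[\frac{(\nu-\lambda)\,b_0}{D_\eps}\,;\,A\right].
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:basic}) and (\ref{eq:D}), both integrands are bounded by $1/\eps$ in absolute value. Apply Lemma \ref{l:rec} to $\T$. The second equation in (\ref{eq:rec}) says that $Z(1-b)=\lambda$. Since $D_\eps=Z-(1-b_0)$, we get
$$
\frac{D_\eps}{Z}=1-\lambda^{-1}(1-b)(1-b_0).
$$
Expanding $Z(hb_0-bh_0)$ with (\ref{eq:rec}) and dividing by $D_\eps$, we obtain on $A$
$$
\frac{hb_0-bh_0}{1-\lambda^{-1}(1-b)(1-b_0)}
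=\eps\,\frac{(\nu-\lambda)b_0-(\nu+\lambda)h_0}{D_\eps}+\sum_{i=1}^\nu\frac{h_ib_0-b_ih_0}{D_\eps}.
$$
The absolute values of the terms in the last sum add up to at most $2/\eps$. So the right-hand side is bounded, and hence so is the left-hand side.

Now integrate over $A$. The left-hand side changes sign when $\T$ and $\T_0$ are exchanged, so its integral is $0$ by (a). The $i$-th term of the last sum changes sign when $\T_i$ and $\T_0$ are exchanged, because $D_\eps$ is unchanged. Conditioning on $\nu$ and using (b), we see that this sum also has integral $0$. The remaining term therefore has integral $0$, which is (\ref{eq:identity}).
\end{proof}

\section{Proof of Theorem \ref{t:speed}}\label{s:speed}

\begin{proof}
We first check that $D>0$ almost surely on $A$, and that there is an integrable variable $M$, independent of $\nu$, such that $b_0/D_\eps\le M$ on $A$ for every $\eps>0$.

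If $\lambda\ge1$, then $D>0$ on $A$ by (F1). Moreover $D_\eps\ge b_0$, so $M:=1$ works.

If $\lambda_c<\lambda<1$, let $I$ be the first index $i\ge0$ for which $\T_i$ is infinite. The tree $\T_I$ is independent of $\nu$ and has the law of $\T$ given $\mathcal S$. On $A=\{I\le\nu\}$ we have $D_\eps\ge D\ge\lambda-1+\beta_I$. By Lemma \ref{l:beta}(ii), the last quantity is almost surely positive and $M:=1/(\lambda-1+\beta_I)$ works.

As $|h_0|\le b_0$, both integrands in (\ref{eq:identity}) are dominated by $(\nu+\lambda)M$, whose mean is $(m+\lambda)\e[M]<\infty$. Let $\eps\to0$. By (\ref{eq:basic}) and Lemma \ref{l:limit}, almost surely $b_0\to\beta_0$, $h_0\to\ell_\lambda\beta_0$ and $D_\eps\to D$. Dominated convergence gives
$$
\ell_\lambda\,\e\left[\frac{(\nu+\lambda)\beta_0}{D}\,;\,A\right]=\e\left[\frac{(\nu-\lambda)\beta_0}{D}\,;\,A\right],
$$
and both fractions are integrable on $A$, since $\beta_0/D\le M$ there. Outside $A$ we have $\beta_0=0$, so the restriction to $A$ can be dropped. The expectation on the left is positive, because $\p(\beta_0>0)=1-q>0$ by (F1). Dividing by it yields (\ref{eq:speed}).
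\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E. A\"id\'ekon. Speed of the biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 159 (2014), 597--617. arXiv:1111.4313.

\bibitem{BHOZ} G. Ben Arous, Y. Hu, S. Olla and O. Zeitouni. Einstein relation for biased random walk on Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 698--721. arXiv:1106.4387.

\bibitem{GMPV} N. Gantert, S. M\"uller, S. Popov and M. Vachkovskaia. Random walks on Galton--Watson trees with random conductances. \emph{Stochastic Process. Appl.} 122 (2012), 1652--1671. arXiv:1101.2769.

\bibitem{Lin} S. Lin. Harmonic measure for biased random walk in a supercritical Galton--Watson tree. \emph{Bernoulli} 25 (2019), 3652--3672. arXiv:1707.01811.

\bibitem{Lyons} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{LPP95} R. Lyons, R. Pemantle and Y. Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 593--619.

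\bibitem{LPP96} R. Lyons, R. Pemantle and Y. Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.

\bibitem{MK} M. Mandarapu and S. Kunkunuru. A computer-assisted proof of speed monotonicity for the biased random walk on a Galton--Watson tree beyond the known range. arXiv:2609.29894 (2026).

\bibitem{QX} D. Qian and Y. Xiao. Speed of random walks in Dirichlet environment on a Galton--Watson tree. arXiv:2405.11845 (2024).

\bibitem{Rou} P. Rousselin. Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton--Watson trees. \emph{Electron. J. Probab.} 23 (2018). arXiv:1708.06965.

\end{thebibliography}

\end{document}
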